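\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\ccl}{{\rm ccl}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\Y}{{\mathcal Y}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\begin{document}
\title{Asymptotically optimal complete minors in random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
No $r$-regular graph on $n$ vertices has a complete minor of order greater than $\sqrt{(r-2)n}+3$. We show that for fixed $r\ge3$ a random $r$-regular graph attains this bound asymptotically if and only if $r\in\{3,4\}$. In particular, the largest complete minor of a random cubic graph a.a.s.\ has order $(1+o(1))\sqrt n$. For large $r$ we show that the order is $(1\pm\eps)\sqrt{rn/\ln r}$. Previously it was known only up to a constant factor, for every $r$. As a corollary, we find the asymptotic order of the largest complete minor of $G_{n,p}$ in the weakly supercritical phase.
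\end{abstract}
\maketitle

\section{Introduction}
A \emph{$K_k$ minor} of a graph $G$ is a family of $k$ disjoint connected sets of vertices, the \emph{branch sets}, with an edge between every two of them. We write $\ccl(G)$ for the largest $k$ for which such a family exists. Let $G(n,r)$ be a uniformly random $r$-regular graph on $n$ vertices, where $r\ge3$ is fixed and $rn$ is even. An event holds \emph{a.a.s.} if its probability is $1-o(1)$ as $n\to\infty$.

Bollob\'as, Catlin and Erd\H{o}s~\cite{BCE} found the asymptotic value of $\ccl(G_{n,p})$ for constant $p$. Fountoulakis, K\"uhn and Osthus~\cite{FKO1} extended this to sparser graphs: for every $\eps>0$ there is a $C$ such that if $C/n\le p=o(1)$, then a.a.s.
\begin{equation}\label{eq:gnp}
\ccl(G_{n,p})=(1\pm\eps)\sqrt{n^2p/\ln(np)}.
\end{equation}
In~\cite{FKO2} they proved a conjecture of Markstr\"om~\cite{Mark} by showing that a.a.s.\ $c\sqrt n\le\ccl(G(n,r))\le2\sqrt{rn}$ for a small absolute constant $c>0$. Krivelevich and Nenadov~\cite{KN} determined the dependence on $r$, showing that a.a.s.\ $\ccl(G(n,r))=\Theta(\sqrt{rn/\ln r})$. Their lower bound applies to graphs with suitable edge expansion, and Li, Xu and Zhou~\cite{LXZ} recently removed one of its two expansion hypotheses. These results on regular graphs all lose a constant factor, and to our knowledge the leading constant was not known for any $r$.

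There is a natural candidate for this constant. If a connected graph $G$ has a $K_k$ minor, then the branch sets can be extended to a partition of $V(G)$. At least $|G|-k$ edges lie inside the parts, and so
\begin{equation}\label{eq:excess}
\binom k2-k\le e(G)-|G|.
\end{equation}
For an $r$-regular graph on at most $n$ vertices this gives $k(k-3)\le(r-2)n$. To come close to equality, one must use almost every edge and join almost no pair of branch sets twice. Our main result shows that this is possible in random graphs of degree $3$ and $4$.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that for $r\in\{3,4\}$ a.a.s.
$$(1-n^{-c})\sqrt{(r-2)n}\le\ccl(G(n,r))\le\sqrt{(r-2)n}+3.$$
\end{theorem}

So a random cubic graph has asymptotically the largest complete minor of any cubic graph of its order, and the same holds in degree $4$. The next result shows that Theorem~\ref{thm:main} extends to no other degree. It also gives the leading constant as the degree becomes large.

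\begin{theorem}\label{thm:large}
{\rm(i)} For every fixed $r\ge5$ a.a.s.\ $\ccl(G(n,r))\le0.9995\sqrt{(r-2)n}$.

{\rm(ii)} For every $\eps>0$ there is an $r_0$ such that for every fixed $r\ge r_0$ a.a.s.\ $\ccl(G(n,r))=(1\pm\eps)\sqrt{rn/\ln r}$.
\end{theorem}

The lower bound in (ii) is obtained by a reduction to~\eqref{eq:gnp}. Theorem~\ref{thm:main} also applies to the phase transition of $G_{n,p}$, where the bounds $c\lambda^{3/2}$ and $4\lambda^{3/2}$ were proved in~\cite{FKO2}.

\begin{corollary}\label{cor:phase}
If $np=1+\lambda n^{-1/3}$, where $\lambda\to\infty$ and $\lambda=o(n^{1/3})$, then a.a.s.\ $\ccl(G_{n,p})=(2/\sqrt3+o(1))\lambda^{3/2}$.
\end{corollary}

We do not determine the constant for any single $r\ge5$, and we leave this as a problem.

\begin{problem}
For fixed $r\ge5$, does $\ccl(G(n,r))/\sqrt n$ converge in probability, and if so, to which limit?
\end{problem}

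\section{Proof of Corollary~\ref{cor:phase}}
We follow the deduction in~\cite[Section~2]{FKO2}, and use the following results, mainly due to {\L}uczak~\cite{Luc90,Luc91}, in the form given there. Suppose that $M=n/2+\bar\lambda n^{2/3}$, where $\bar\lambda\to\infty$ and $\bar\lambda=o(n^{1/3})$. Then a.a.s.\ the largest component $L_1$ of $G_{n,M}$ satisfies $e(L_1)-|L_1|=(16/3+o(1))\bar\lambda^3$, and every other component has at most one cycle. Moreover, one can select a subdivision of a cubic graph in $G_{n,M}$ so that the order $s$ of the cubic graph is a.a.s.\ $(32/3+o(1))\bar\lambda^3$, and given such an $s$ this graph is distributed as $G(s,3)$.

By~\eqref{eq:excess} and Theorem~\ref{thm:main} it follows that a.a.s.\ $\ccl(G_{n,M})^2=(32/3+o(1))\bar\lambda^3$. The number of edges of $G_{n,p}$ is a.a.s.\ of the above form with $\bar\lambda=(1/2+o(1))\lambda$. Conditioning on this number gives the corollary.

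\section{Sketch of proof of Theorem~\ref{thm:main}}
Suppose that $k(k-3)=(r-2)n$. We count the spanning forests with $k$ trees of equal order whose contraction gives exactly $K_k$. There are about $e^{hn}$ candidate forests, where
\begin{equation}\label{eq:h}
g:=\frac1{r-1},\qquad e^h:=(r-1)(1-g^2)^{1-r/2}=\frac{(r-1)^{r-1}}{(r^2-2r)^{r/2-1}}.
\end{equation}
For each of them, the remaining edges join distinct pairs of trees with probability about $e^{-(r-2)n/2}$. The inequality $h>(r-2)/2$ holds precisely for $r\le4$, which explains the threshold.

Most of the work goes into the second moment. We show that two forests succeed almost independently, except for a factor $e$ for each \emph{link}. Roughly speaking, a link is a connection which joins two trees in both forests, within the region where the forests largely agree. We then show that pairs of forests with many links are too rare to matter.

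This gives the exact minor with probability at least $\exp(-n^{1-c})$. By concentration, a typical graph differs in few edges from a graph with this minor. Finally we give up a few branch sets and use them to repair the others.

Several ingredients adapt known ideas. The proof of Lemma~\ref{lem:forests} extends McKay's bound on spanning trees~\cite{McKay}. (For their moments in $G(n,r)$ see~\cite{GKW}.) Lemma~\ref{lem:urn} combines the entropy method of Radhakrishnan~\cite{Rad} and of Linial and Luria~\cite{LL} with Maurey's sampling argument. Amplifying a weak second moment bound by concentration goes back to Frieze~\cite{Frieze}. Reserved paths were used to join branch sets in~\cite{FKO1,FKO2}, and we find ours by growing balls as in~\cite{PRS}.

\section{Models of random $r$-regular graphs}\label{sec:models}
Give each of $n$ vertices $r$ \emph{points}. A \emph{configuration} is a perfect matching of the points. We regard it as an $r$-regular multigraph whose edges are the pairs of the matching. Let $G^*(n,r)$ be a uniformly random configuration.

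We use the following standard facts (see~\cite[Chapter~9]{JLR} and~\cite{Worm}). The probability that $G^*(n,r)$ is simple is bounded away from $0$, and conditional on this it is distributed as $G(n,r)$. So it suffices to prove a.a.s.\ statements for $G^*(n,r)$. Also, $G(n,r)$ is a.a.s.\ connected. Finally, let $H(n)$ be an independent random Hamilton cycle. Then $H(n)+G^*(n,r-2)$ is simple with probability bounded away from $0$, and conditional on this it is contiguous to $G(n,r)$. Hence every a.a.s.\ property of this union holds a.a.s.\ for $G(n,r)$.

\section{Notation and tools}
\subsection{Notation}
We write $o^*(n)$ for a term which is $O(n^{1-c})$ for some absolute constant $c>0$. Put $\psi(j):=j\ln(en/j)$ and $\psi(0):=0$. We write $(n)_s$ for the falling factorial.

\subsection{A concentration inequality}
Let $X$ be a function of a uniformly random perfect matching on $O(n)$ points, or of independent uniformly random bijections between sets of total size $O(n)$. If $X$ changes by $O(1)$ whenever two pairs exchange partners, then
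\begin{equation}\label{eq:conc}
\prob(|X-\ex X|\ge a)\le2\exp(-\Omega(a^2/n))
\end{equation}
for all $a>0$ (see~\cite[Theorem~7.4]{McD} and~\cite[Theorem~2.19]{Worm}).

\subsection{Counting forests}
Let $p_i$ be the probability that simple random walk on the infinite $r$-regular tree is at its starting vertex after $i$ steps. This walk reaches a given neighbour of its starting vertex with probability $g$. Moreover (see~\cite{McKay,Lyons}),
\begin{equation}\label{eq:mckay}
\sum_{i\ge1}p_i/i=\ln r-h.
\end{equation}

\begin{lemma}\label{lem:forests}
Let $U$ be a set of vertices in an $r$-regular multigraph $G$, and let $e^*(U)$ be the number of edges meeting $U$. The number of ways to choose an edge at each vertex of $U$, so that following the chosen edges always leads out of $U$, is at most $(r-1)^{|U|}(1-g^2)^{|U|-e^*(U)}$.
\end{lemma}
\begin{proof}
By the matrix-tree theorem the number is $\det(rI-A)$, where $A$ is the adjacency matrix of $G[U]$ with loops counted twice. We may assume that it is non-zero. Give each closed walk of length $i\ge1$ the mass $r^{-i}/i$. Then $\ln\det(rI-A)=|U|\ln r-M$, where $M$ is the total mass of the closed walks in $G[U]$.

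Let $\partial$ be the number of edges leaving $U$. Take two copies of $G[U]$, and for each edge leaving $U$ join the two copies of its end in $U$ by a new edge. The result is $r$-regular. By~\eqref{eq:mckay}, its closed walks which lift to closed walks in the covering tree have total mass $2|U|(\ln r-h)$.

Consider such a walk which uses a new edge. Give each step from the first copy to the second the weight $1/l$, where $l$ is the number of times the lifted walk traverses the corresponding edge of the tree in this direction. These weights sum to at least $1$. If we rotate the walk so that a step of weight $1/l$ comes last, then its lift is a concatenation of $2l$ first-passage walks between two fixed neighbours. So the walks using new edges have mass at most $\partial\sum_{l\ge1}g^{2l}/l=-\partial\ln(1-g^2)$.

Hence $2M\ge2|U|(\ln r-h)+\partial\ln(1-g^2)$. The lemma follows from~\eqref{eq:h} and $e^*(U)=(r|U|+\partial)/2$.
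\end{proof}

In particular, by choosing a root in each tree we see that an $r$-regular multigraph on $n$ vertices has at most
\begin{equation}\label{eq:allforests}
e^{hn+O(k\ln n)}
\end{equation}
spanning forests with $k$ trees.

\subsection{Urn schemes}
Let $k=O(\sqrt n)$, and call the $m=\binom k2$ two-element subsets of $[k]$ \emph{bins}. An \emph{urn scheme} consists of $b\le m$ balls, each having two ends, and a partition of the ends into non-empty \emph{urns}. An urn $u$ with $n_u$ ends also contains $n_u$ \emph{tokens}, each with a label in $[k]$. Independently in each urn we match the ends to the tokens uniformly at random. A ball whose ends receive distinct labels $i,i'$ lands in the bin $\{i,i'\}$. The balls \emph{fill} a set $A$ of $b$ bins if one ball lands in each bin of $A$.

Let $a_u$ be the largest number of tokens in $u$ with the same label. The \emph{load} of the scheme is $a:=\sum_ua_u$. Note that a random perfect matching of labelled objects can be generated by one urn, and a random bijection between two sets of labelled objects by two urns.

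The next lemma compares a scheme of small load with independent Poisson variables. It will be important that their means come from a small family which does not depend on the scheme.

\begin{lemma}\label{lem:urn}
There is a family $\Lambda$ of $e^{o^*(n)}$ positive functions on the bins with the following property. For every urn scheme with $b$ balls and load $O(n^{19/20})$ there is a $\nu\in\Lambda$ such that $\sum_z\nu_z\le b+o^*(n)$ and, for every set $A$ of $b$ bins,
$$\prob(\text{the balls fill }A)\le e^{-b+o^*(n)}\prod_{z\in A}\nu_z.$$
\end{lemma}
\begin{proof}
An \emph{option} consists of a ball and two tokens with distinct labels, one from the urn $u$ of its first end and one from the urn $u'$ of its second end. It has weight $w=1/(n_un_{u'})$, and the labels determine its bin. Let $\mu_z$ be the total weight of the options with bin $z$, so $\sum_z\mu_z\le b$. For a ball or token $v$, let $w(v,z)$ be the total weight of the options with bin $z$ which contain $v$. Then $\sum_zw(v,z)\le1$ and
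\begin{equation}\label{eq:codeg}
\sum_v\max_zw(v,z)=O(a).
\end{equation}
Indeed, a ball with first end in $u$ has $w(v,z)\le2a_u/n_u$. A token in $u$ has $w(v,z)\le n_u^{-1}\sum a_{u'}/n_{u'}$, where the sum is over the ends in $u$ and $u'$ is the urn of the opposite end.

Put $\eta:=n^{-1/200}$ and sample each ball and each token independently with probability $\eta$. Let $\hat\mu_z$ be $\eta^{-3}$ times the weight of the options with bin $z$ whose three members are all sampled. Then $\ex\hat\mu_z=\mu_z$ and ${\rm Var}\,\hat\mu_z\le\eta^{-3}\sum_vw(v,z)^2$. By~\eqref{eq:codeg} and the Cauchy--Schwarz inequality,
$$\ex\sum_z|\hat\mu_z-\mu_z|=O\big((ma\eta^{-3})^{1/2}\big)=o(\eta^2n).$$
So there is a sample of size $O(\eta n)$ with $\sum_z|\hat\mu_z-\mu_z|\le\eta^2n$. Put $\nu:=\hat\mu+\eta$, so that $\sum_z\nu_z\le b+O(\eta n)$. The function $\nu$ is determined by the sizes of the urns, the urns of the sampled balls, and the urns and labels of the sampled tokens. There are $\exp(O(\eta n\ln n))$ possibilities for these data, and they define $\Lambda$.

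Now suppose that $N\ge1$ outcomes fill $A$, and let $X$ be a uniformly random one of them. Consider only options with bins in $A$, and give an option with bin $z$ the new weight $\omega=w/\nu_z$. The sum of the new weights is $\sum_{z\in A}\mu_z/\nu_z\le b+\eta n$.

Give the balls independent uniform times in $[0,1]$, and reveal their options in $X$ in decreasing order of time. Let $N_\beta$ be the total new weight of those options of the ball $\beta$ whose tokens and bin are still unused when $\beta$ is reached. By Gibbs' inequality, the conditional entropy of the option $X_\beta$ of $\beta$ is at most $\ex\ln(N_\beta/\omega(X_\beta))$. So the chain rule gives
\begin{equation}\label{eq:entropy}
\ln N\le\sum_\beta\ex\ln N_\beta+\sum_un_u\ln n_u+\sum_{z\in A}\ln\nu_z.
\end{equation}

Fix $X$. Call an option \emph{degenerate} if two of its four entries (the ball, the tokens and the bin) occur together in some $X_\beta$. The options containing a given token of $u$ together with a given ball, or with a given second token, have total weight $w$ at most $2/n_u$. There are at most $a$ urns. Together with~\eqref{eq:codeg} this shows that the degenerate options have total new weight $D=O(a/\eta)$.

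If $\beta$ has time $s$, then a non-degenerate option of $\beta$ contributes to $N_\beta$ with probability $s^3$, since three other balls must come after $\beta$. By Jensen's inequality,
$$\sum_\beta\ex\ln N_\beta\le b\int_0^1\ln\frac{s^3(b+\eta n)+D}b\,ds\le-3b+\eta n+O(b^{2/3}D^{1/3})=-3b+o^*(n).$$
The total number of outcomes is $\prod_un_u!\ge e^{-2b}\prod_un_u^{n_u}$, so the lemma follows from~\eqref{eq:entropy}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\subsection{Setup}
The upper bound follows from~\eqref{eq:excess}. For the lower bound let $r\in\{3,4\}$. Until the last step of the proof we assume that $n=kt$, where $t=(k-3)/(r-2)$ is an integer. Put $m:=\binom k2=(r-2)n/2+k$.

A \emph{frame} is a set $F$ of disjoint pairs of points which forms a spanning forest with numbered trees $T_1,\dots,T_k$ of order $t$, together with a root in each tree. Each tree has exactly $k-1$ points not covered by $F$. A frame is a \emph{model} in a configuration $G$ if $F\subseteq G$ and every two trees are joined by an edge of $G$. As $|G\setminus F|=m$, every two trees are then joined exactly once. Let $Z$ be the number of models in $G^*(n,r)$.

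\begin{lemma}\label{lem:moments}
$\ex Z=e^{hn-m+o^*(n)}$ and $\ex Z^2\le e^{o^*(n)}(\ex Z)^2$.
\end{lemma}

The first assertion is a direct count. Summing Cayley's formula over degree sequences shows that $t$ given vertices can be joined into a tree, using their points, in $(t-2)!\,r^t\binom{(r-1)t}{t-2}$ ways. Each frame is a model in exactly $(k-1)!^k$ configurations. So
$$\ex Z=\frac{n!}{t!^k}\left(t\,(t-2)!\,r^t\binom{(r-1)t}{t-2}\right)^k\frac{(k-1)!^k}{(rn-1)!!}=e^{hn-m+O(k\ln n)}$$
by Stirling's formula.

For the second assertion consider two frames $F,F'\subseteq G$, with trees $T_i$ and $T'_i$. The components of the spanning forest $F\cap F'$ are called \emph{blocks}. A block containing no root of $F$ is left by exactly one edge of $F$ in the direction of the root. This is the \emph{$F$-arc} of the block. Its point in the block is its \emph{tail} and its other point is its \emph{head}. The $F$-arcs are precisely the edges in $F\setminus F'$. We define $F'$-arcs in the same way, and call the edges in $G\setminus(F\cup F')$ \emph{free}.

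Let $S$ be a union of blocks. A \emph{link} is either a free edge with both ends in $S$, or a block outside $S$ which has an $F$-arc and an $F'$-arc, both with heads in $S$. Let $\xi$ be the number of links, and put
$$M_j:=\ex\sum_{F,F'}\sum_Se^{\xi}.$$
Here $F,F'$ range over all frames in $G^*(n,r)$, and $S$ ranges over all unions of exactly $j$ blocks. We will prove the following two lemmas.

\begin{lemma}\label{lem:pairs}
$\ex Z^2\le\sum_{j=0}^nn^{-j/5}M_j\exp(-2m+O(\psi(j))+o^*(n))$.
\end{lemma}

\begin{lemma}\label{lem:links}
$M_j\le\exp(2hn+O(\psi(j))+o^*(n))$ for all $j$.
\end{lemma}

For any constant $C\ge1$, the quantity $n^{-j/5}e^{C\psi(j)}$ is at most $1$ if $j\ge en^{1-1/(5C)}$, and it is $e^{o^*(n)}$ otherwise. So these two lemmas complete the proof of Lemma~\ref{lem:moments}.

\subsection{The probability that two frames are models}
In this subsection we prove Lemma~\ref{lem:pairs}. Put $L:=n^{1/20}$. The sets $V(T_i)\cap V(T'_{i'})$ are called \emph{cells}, and each of them is a union of blocks.

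Fix $j$, $\xi$ and a set $\C\subseteq[k]^2$ with at most $L$ elements in each row and each column. There are $e^{o^*(n)}$ such sets. Let $\Y_0$ be the set of all quadruples $(G,F,F',S)$ in which $S$ consists of $j$ blocks and there are $\xi$ links. Let $\Y\subseteq\Y_0$ consist of those in which every block of $S$ lies in a cell indexed by $\C$. Call a quadruple \emph{good} if $F$ and $F'$ are models and every cell has at most $t/L$ vertices outside $S$.

Every pair of models gives a good member of some $\Y$: take $S$ to be the union of the cells with more than $t/L$ vertices. So it suffices to show that
\begin{equation}\label{eq:claim1}
|\Y|\le n^{-j/5}e^{o^*(n)}|\Y_0|
\end{equation}
and that a uniformly random member of $\Y$ satisfies
\begin{equation}\label{eq:claim2}
\prob(\text{good})\le\exp(-2m+\xi+O(\psi(j))+o^*(n)).
\end{equation}

Both proofs use the following operation. Call a block \emph{small} if it has at most $L$ vertices and contains no root of either frame. All but $O(n/L)$ blocks are small. Suppose that some small blocks are divided into classes, so that blocks in the same class have the same order and contain the same number of heads of $F'$-arcs. Let $\pi$ be a permutation of these blocks which preserves the classes. For each such block $B$, move the tail of its $F'$-arc to the corresponding tail point in $\pi(B)$. Also move the $i$th head of an $F'$-arc in $B$ to the $i$th such point in $\pi(B)$, using a fixed ordering of all points.

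This changes $G$ and $F'$, but not $F$, $F\cap F'$ or the free edges. The new $F'$ is again a frame, in which $\pi(B)$ occupies the former place of $B$. We say that $\pi(B)$ takes the \emph{role} of $B$.

\medskip\noindent{\bf Proof of~\eqref{eq:claim1}.}
Call a block \emph{active} if it lies outside $S$ and has an $F$-arc with head in $S$. Classify the small blocks by their order, by whether they are active, by the number of $F'$-arcs entering them, and by the number of these which come from active blocks. There are $O(L^3)$ classes. We permute roles only in the classes with at least $n/L^4$ blocks. These contain all but $O(n/L)$ blocks.

Such permutations preserve the classification. They also preserve $\xi$, since the number of blocks which are links equals the number of $F'$-arcs from active blocks into $S$. Hence they partition $\Y_0$ into orbits.

For a quadruple to lie in $\Y$, each block of $S$ must take a role in one of at most $L$ specified trees of $F'$. There are at most $Lt$ such roles. If a class has $N\ge n/L^4$ blocks, $i$ of them in $S$, then a random permutation achieves this in the class with probability at most
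$$(Lt)^i/(N)_i\le(eL^5t/n)^i\le n^{-i/5}.$$
So the proportion of each orbit which lies in $\Y$ is at most $n^{-(j-O(n/L))/5}$, as required.

\medskip\noindent{\bf Proof of~\eqref{eq:claim2}.}
The \emph{outline} of a quadruple consists of the following data:
\begin{itemize}
\item $S$, $F\cap F'$, and the vertex sets and roots of all trees;
\item all arcs with an end in $S$;
\item the set of tails and the set of heads of the other $F$-arcs, and likewise for $F'$;
\item for each point of a free edge, whether its partner lies in $S$.
\end{itemize}
The outline determines $\xi$ and membership of $\Y$. Given the outline, the remaining choices are independent. The free edges inside $S$ form a uniformly random perfect matching, as do those outside $S$. The free edges leaving $S$ form a uniformly random bijection. In each tree, the remaining arcs form a random bijection from tails to heads, conditioned on producing a tree.

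We may drop this last conditioning at the cost of a factor $t^{2k}=e^{o^*(n)}$. Indeed, suppose that $l\ge1$ tails remain in a tree, and that $d\ge1$ of the remaining heads lie in the part already connected to the root. By Cayley's formula for given degrees, $d(l-1)!$ of the $l!$ bijections produce a tree, and $d/l\ge1/t$.

Call the small blocks outside $S$ \emph{movable}. Classify them by their order, by the number of $F'$-arcs entering them, by whether the head of their $F$-arc lies in $S$, and by whether the head of their $F'$-arc lies in $S$. There are $O(L^2)$ classes. Permuting roles within these classes preserves the classification and the uniform distribution on $\Y$. So we may fix an outline, apply a uniformly random permutation $\pi$ of roles to it, and then make the remaining choices as above.

An edge between $T_i$ and $T_{i'}$ has \emph{$F$-bin} $\{i,i'\}$, and $F'$-bins are defined similarly. Thus $F$ is a model if and only if the free edges and the $F'$-arcs fill all $F$-bins. The analogous statement holds for $F'$. Call an arc \emph{exceptional} if it has an end in $S$ and its tail is not in a movable block. There are $O(j+n/L)$ such arcs. We expose the bins of all other relevant edges in four stages.

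\smallskip\noindent\emph{Stage 1.}
Expose the free edges inside $S$, and expose $\pi$ on the classes whose $F'$-arcs have their heads in $S$. The $F$-bins of these edges and arcs are given by an urn scheme. One urn serves for the free edges. For each class there is an urn of blocks, labelled by their trees in $F$, and an urn of roles, labelled by the tree of $F$ containing the head of the $F'$-arc. The load is $O(L^2t)$.

This stage also determines the $F'$-bins of the free edges inside $S$ and of the $F$-arcs of the movable links. Let $A_0$ be the set of these bins, so $|A_0|\le\xi$.

\smallskip\noindent\emph{Stage 2.}
Expose the rest of $\pi$. This determines the $F'$-bins of the remaining $F$-arcs from movable blocks into $S$. They are given by an urn scheme with two urns for each relevant class. Here a block is labelled by the tree of $F'$ containing the head of its $F$-arc, and a role by its tree in $F'$. Again the load is $O(L^2t)$.

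The new outline is now known. We may assume that each cell has at most $t/L$ vertices outside $S$, as otherwise the quadruple is not good.

\smallskip\noindent\emph{Stage 3.}
Expose the $F'$-arcs with no end in $S$. For each point in $S$ whose free edge leaves $S$, expose only the tree of $F$ containing its partner. For the free edges outside $S$, expose only the multiset of pairs of trees of $F$ which they join.

The $F$-bins of all these edges are given by an urn scheme. For each tree of $F'$ there is an urn of tails and an urn of heads, and in these each label occurs at most $rt/L$ times. Three further urns serve for the free edges. So the load is $O(n/L)$. We may assume that these edges land in distinct $F$-bins.

\smallskip\noindent\emph{Stage 4.}
Expose everything else. The $F'$-bins of the $F$-arcs with no end in $S$, and of the free edges with an end outside $S$, are given by a scheme with at most five urns for each tree $T_i$.

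Two of these urns contain the tails and the heads of the arcs in $T_i$. The third contains the points of $T_i$ on free edges outside $S$. These are matched at random to the ends at $i$ of the pairs exposed in Stage~3. The fourth contains the points of $T_i$ outside $S$ whose free edges lead into $S$. The fifth contains the points of $S$ to which the points of the fourth are to be matched.

In the first four urns each label occurs at most $rt/L$ times. In the fifth, the points with a given label lie in at most $L$ trees of $F$, by the choice of $\C$. Each of these trees contributes at most one point, since the $F$-bins in Stage~3 were distinct. So the load is $O(n/L)$.

\smallskip
Let $b_i$ be the number of balls in Stage~$i$, and let $\nu^i\in\Lambda$ be the function given by Lemma~\ref{lem:urn}. The numbers $b_i$ and the functions $\nu^1,\nu^2$ are fixed in advance, and
$$b_1+b_2+b_3+b_4\ge2m-\xi-O(j+n/L).$$
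We take a union bound over $\nu^3,\nu^4\in\Lambda$, over the set $D$ of $F$-bins of the exceptional $F'$-arcs, and over the set $D'$ of $F'$-bins of the exceptional $F$-arcs. This costs a factor $\exp(O(\psi(j))+o^*(n))$.

For a good quadruple, Stages~1 and~3 fill complementary subsets of the bins outside $D$. Stages~2 and~4 fill complementary subsets of the bins outside $D'\cup A_0$. Apply Lemma~\ref{lem:urn} to the four stages in turn and sum over these subsets. The resulting probability is at most
$$e^{-b_1-b_2-b_3-b_4+o^*(n)}\prod_{z\notin D}(\nu^1_z+\nu^3_z)\ \max_{A_0}\prod_{z\notin D'\cup A_0}(\nu^2_z+\nu^4_z),$$
where the first product has $b_1+b_3$ factors and the second has $b_2+b_4$ factors. Since $x\le e^{x-1}$ and $\sum_z\nu^i_z\le b_i+o^*(n)$, both products are at most $e^{o^*(n)}$. This proves~\eqref{eq:claim2}, and hence Lemma~\ref{lem:pairs}.

\subsection{An elementary inequality}
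The proof of Lemma~\ref{lem:links} will reduce to the inequality below. For $v>1$ put
$$\kappa(v):=\frac{(v-1)^5}{4v^2(v+1)}\quad(r=3),\qquad
\kappa(v):=\frac{4(v-1)^5(v+1)(2v+1)^2}{49v^4(v^2+1)}\quad(r=4).$$
Let $(A,B):=(17/16,8/9)$ if $r=4$ and $v>11/5$, and let $(A,B):=(1,1)$ otherwise. The function $v\mapsto AB^2\kappa(v)$ tends to $0$ as $v\to1$ and has order $v^2$ for large $v$. Its only possible discontinuity is a downward jump. So it takes every positive value.

\begin{lemma}\label{lem:ineq}
For all $v>1$ and $y\ge0$,
$$A^{r/2}+\frac r2\,g\,v^{r-2}(AB^2)^{r/2-1}y\le\big(1+y+AB^2\kappa(v)\big)^{r/2}.$$
\end{lemma}
\begin{proof}
If $gv^{r-2}\le1$, then $A=B=1$ and the lemma follows from Bernoulli's inequality. Otherwise we bound the right-hand side, which is convex in $y$, from below by a tangent with the same slope as the left-hand side. Write $v=2+w$.

Let $r=3$. From $Y^{3/2}\ge3vY/4-v^3/16$ we see that it suffices to have $\kappa(v)\ge(v-2)^2(v+4)/(12v)$ for $v\ge2$. This is equivalent to
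$$3+15w-6w^2-6w^3+4w^4+2w^5\ge0.$$
The latter holds for $w\ge0$, as $6w^2\le4w+2w^4$ and $6w^3\le5w+2w^5$.

Let $r=4$. From $Y^2\ge2VY-V^2$ with $V=AB^2v^2/3$ we see that it suffices to have
\begin{equation}\label{eq:need}
6v^2\kappa(v)\ge v^4-\frac{6v^2}{AB^2}+\frac9{B^4}\qquad\text{for }v\ge\sqrt3.
\end{equation}
For $v\le11/5$ the right-hand side is $(v^2-3)^2$. The difference of the two sides, multiplied by $49v^2(v^2+1)$, equals
$$820+1436w-4009w^2-7448w^3-2767w^4+1628w^5+1597w^6+464w^7+47w^8.$$
For $-0.27\le w\le0.2$ the negative terms sum to less than $700$ in absolute value, so this is positive.

For $v>11/5$ the right-hand side of~\eqref{eq:need} is at most $v^4-7v^2+57/4$. With this in its place, the corresponding polynomial is
$$-405+3151w+\tfrac{9983}4w^2-1274w^3-\tfrac{141}4w^4+2216w^5+1646w^6+464w^7+47w^8.$$
Here $3151w>405$, as $w>0.2$. The other two negative terms are dominated by the $w^2$ term if $w\le1$, and by the $w^5$ term if $w\ge1$.
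\end{proof}

\subsection{Pairs of frames with many links}
We now prove Lemma~\ref{lem:links}. The case $j=0$ follows from~\eqref{eq:allforests}, so let $j\ge1$. In this subsection $X\lesssim Y$ means that $X\le Y\exp(O(\psi(j))+o^*(n))$. Choose one vertex, the \emph{anchor}, in each block of $S$. Since $\binom nj\lesssim1$, we may regard the set of anchors as fixed.

Write $e^\xi$ as the sum of $(e-1)^b$ over all sets of links, where $b$ is the size of the set. To a set of $b$ links we associate a subgraph $H$ as follows. View each link as a path with both ends in $S$. For a block, this is the path through it which begins and ends with its two arcs. Let $H$ consist of the anchors, these $b$ paths, and the paths inside the blocks of $S$ from their ends to the anchors.

All vertices of $H$ other than anchors have degree at least $2$. Call them \emph{branch vertices} if they have degree at least $3$. The branch vertices and the anchors divide $H$ into paths (possibly closed) of two kinds. From each branch vertex, one path in $F\cap F'$ leads towards its anchor. Each of the $b$ other paths contains one link. On each of these $b$ paths we mark the unique edge not in $F$ and the unique edge not in $F'$. These two edges may coincide.

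We call $H$ with its marks a \emph{skeleton}. If it has $s$ vertices other than anchors, then it has $s+b$ edges. Given $G,F,F'$ and the anchors, the skeleton determines the set of links. So it suffices to sum over all possible skeletons, counting the pairs $F,F'$ which are consistent with each of them.

\medskip\noindent{\bf Extending a skeleton.}
Suppose that $H\subseteq G$, and that $G$ has $f$ further edges inside $V(H)$. Deleting the edges marked for $F$ from $H$ leaves a forest $H_F\subseteq F$ with $j$ components. Choose the roots of $F$, and let $U$ be the set of all vertices which are neither roots nor in $H$.

By deleting at most $j$ edges of $F\setminus H_F$ we can separate all components of $H_F$, and all roots outside $H$, from each other. The remaining edges of $F\setminus H_F$ then form a forest as counted in Lemma~\ref{lem:forests}. The number of choices for the roots and the deleted edges is $\lesssim1$. Moreover,
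$$|U|=n-s-O(j+k),\qquad e^*(U)=rn/2-s-b-f-O(k).$$
So the number of choices for $F$ is $\lesssim e^{hn}g^s(1-g^2)^{b+f}$. The same holds for $F'$. With $\beta:=(1-g^2)^2$, the number of pairs $F,F'$ is therefore
\begin{equation}\label{eq:extend}
\lesssim e^{2hn}g^{2s}\beta^{b+f}.
\end{equation}

Put $p:=rn/2-s-b$. We have $\prob(H\subseteq G)=(2p-1)!!/(rn-1)!!$. We claim that for either value of $(A,B)$ allowed for our $r$,
\begin{equation}\label{eq:side}
\ex(\beta^f\mid H\subseteq G)\lesssim A^pB^{(r-2)s-2b}.
\end{equation}
This is trivial for $(A,B)=(1,1)$. So let $r=4$, and note that $\beta=(8/9)^2$. Of the $2p$ points not covered by $H$, some number $d\ge2s-2b$ lie in $V(H)$. Then $\beta^f=(8/9)^d(9/8)^{f'}$, where $f'$ is the number of edges leaving $V(H)$.

Now $f'$ is distributed as the number of pairs, among $p$ fixed pairs, which are split by a random $d$-set. At the cost of a factor $2p+1$ we may replace this set by a binomial random set of density $d/(2p)$. The pairs are then split independently, each with probability at most $1/2$. This gives~\eqref{eq:side}.

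\medskip\noindent{\bf Counting skeletons.}
Let $v=1+x>1$ be a parameter, and put
$$\phi(x):=(1+x)^{r-1}-1-(r-1)x,\quad x_1:=\frac{\phi(x)}{\phi'(x)},\quad x_2:=x-x_1,\quad\theta:=v^{2-r}.$$
Note that $x_1,x_2>0$. Consider skeletons with given $s$ and $b$, and with $s'$ branch vertices.

First choose the branch vertices, and at each of them the point leading towards the anchor. Among the other points of the branch vertices and the anchors, choose $s'$ ends for the paths of the first kind and $2b$ ends for the paths of the second kind. At least two of these must be chosen at each branch vertex. By bounding a coefficient of the generating function by its value at $(x_1,x_2)$, we see that the number of choices so far is at most
$$\binom n{s'}(r\phi(x))^{s'}v^{rj}x_1^{-s'}x_2^{-2b}.$$
The chosen points can be paired up in $s'!\,(2b-1)!!$ ways.

Next we subdivide the resulting edges with $s-s'$ further vertices. A path of the second kind with $l$ inner vertices can be marked in $(l+1)^2$ ways, and $\sum_{l\ge0}(l+1)^2\theta^l=(1+\theta)/(1-\theta)^3$. So the number of ways to subdivide and mark is at most
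$$(n-s')_{s-s'}\left(\frac{r(r-1)}\theta\right)^{s-s'}(1-\theta)^{-s'}\left(\frac{1+\theta}{(1-\theta)^3}\right)^b.$$
Since $\phi(x)/x_1=(r-1)(1-\theta)/\theta$, the product of these bounds does not depend on $s'$.

For $r=3$ we have $x_2=(v-1)/2$ and $(e-1)\beta<1$. For $r=4$ we have $x_2=(v-1)(2v+1)/(3(v+1))$ and $9(e-1)\beta<49/4$. In both cases it follows that
$$\frac{(e-1)\beta(1+\theta)}{(1-\theta)^3x_2^2}\le\frac1{\kappa(v)}.$$
So the number of skeletons with given $s$ and $b$, multiplied by $((e-1)\beta)^b$, is
\begin{equation}\label{eq:skeleta}
\lesssim v^{rj}\binom ns s!\,(2b-1)!!\,\big(r(r-1)v^{r-2}\big)^s\kappa(v)^{-b}.
\end{equation}

\medskip\noindent{\bf Combining the estimates.}
Define a probability vector by
$$(q_1,q_2,q_3):=\Big(1-\frac j{2n}\Big)\frac{(s,b,p)}{rn/2}+\frac j{6n}(1,1,1).$$
Stirling's formula gives
\begin{equation}\label{eq:stirling}
\frac{s!\,(2b-1)!!\,(2p-1)!!}{(rn-1)!!}\lesssim2^{-s}q_1^sq_2^bq_3^p.
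\end{equation}
Choose $v$, and with it $(A,B)$, so that $AB^2\kappa(v)=q_2/q_3$. Since $q_2/q_3\le6n/j$, we have $v=O(\sqrt{n/j})$ and so $v^{rj}\lesssim1$.

Note that $p=r(n-s)/2+(r-2)s/2-b$. When we multiply the estimates \eqref{eq:extend}--\eqref{eq:stirling}, the $b$th powers cancel by the choice of $v$. So the skeletons with given $s$ and $b$ contribute
$$\lesssim e^{2hn}\binom nsP^{n-s}Q^s\le e^{2hn}(P+Q)^n$$
to $M_j$, where
$$P:=(Aq_3)^{r/2},\qquad Q:=\frac r2\,g\,v^{r-2}q_1(AB^2q_3)^{r/2-1}.$$
Apply Lemma~\ref{lem:ineq} with $y:=q_1/q_3$. As $1+y+AB^2\kappa(v)=1/q_3$, it says precisely that $P+Q\le1$. Summing over $s$ and $b$ proves Lemma~\ref{lem:links}.

\subsection{Repairing a damaged model}
Call a model $F$ in $G$ \emph{$\delta$-robust} if the following holds. Whenever $X$ and $Y$ are disjoint sets of at least $\delta n$ vertices, each of which is left by at most $\delta^5n$ edges of $F$, there are at least $\delta^3n$ edges of $G$ between $X$ and $Y$.

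\begin{lemma}\label{lem:robust}
Let $\delta=n^{-\gamma}$, where $0<\gamma\le1/30$ is fixed. Conditional on a given frame $F$ being a model in $G^*(n,r)$, it is a.a.s.\ $\delta$-robust.
\end{lemma}
\begin{proof}
The conditional configuration is given by independent random bijections, one for each $i$, from the uncovered points of $T_i$ to $[k]\setminus\{i\}$. Let $x_i$ and $y_i$ be the numbers of these points in $X$ and in $Y$. Then $\sum_ix_i\ge(r-2)|X|-\delta^5n\ge\delta n/2$, and similarly for $Y$. The expected number of edges of $G\setminus F$ between $X$ and $Y$ is
$$\sum_{i\ne i'}\frac{x_iy_{i'}}{(k-1)^2}=\Omega(\delta^2n).$$
By~\eqref{eq:conc}, there are fewer than $\delta^3n$ of them with probability $\exp(-\Omega(\delta^4n))$. A set is determined by the roots it contains and the edges of $F$ leaving it. So there are only $\exp(O(k+\delta^5n\ln n))$ pairs $X,Y$, and the lemma follows from the union bound.
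\end{proof}

\begin{lemma}\label{lem:repair}
Fix $0<c\le1/4$, and put $\delta_2:=n^{-c/60}$ and $\delta_1:=\delta_2^8$. Suppose that $G_0$ has a model $F$ which is both $\delta_1$-robust and $\delta_2$-robust. If $G$ is obtained from $G_0$ by deleting at most $n^{1-c}$ edges, then $\ccl(G)\ge(1-O(\delta_2))k$.
\end{lemma}
\begin{proof}
Let $\delta\in\{\delta_1,\delta_2\}$, and note that $n^{1-c}\le\delta^7n$. As the degrees are bounded, we can cut $F\cap G$ into subtrees of order $O(\delta^{-5})$ by deleting at most $\delta^5n/2$ edges. Call these subtrees \emph{$\delta$-pieces}. Any union of pieces is left by at most $\delta^5n$ edges of $F$. So robustness implies the following.
\begin{itemize}
\item[$(*)$] Any two disjoint unions of $\delta$-pieces, each with at least $\delta n$ vertices, are adjacent in $G$.
\end{itemize}
A \emph{connector} is a union of at most $2\log_2n+1$ pieces which is connected in $G$. Any $\delta^7n$ connectors contain $o(\delta n)$ vertices in total.

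We claim that every union $W$ of pieces with $|W|\ge5\delta n$ contains a \emph{core}. By this we mean a union $K$ of pieces with $|K|\ge\delta n$ in which any two pieces lie in a common connector inside $K$.

To see this, start with one piece of $W$. Repeatedly add all adjacent pieces of $W$, as long as this at least doubles the number of vertices. If we reach $\delta n$ vertices, we have a core. Otherwise we obtain a set with fewer than $\delta n$ vertices whose adjacent pieces contain fewer vertices than it does. Remove the set and these pieces from $W$, and start again. If no core is found, then at some time the sets obtained have total size between $\delta n$ and $2\delta n$. They are not adjacent to the remainder of $W$, which has at least $\delta n$ vertices. This contradicts $(*)$.

Reserve disjoint sets $W_1$ and $W_2$, where $W_l$ is the union of $\lceil6\delta_lk\rceil$ trees of $F$. Call the other trees \emph{ordinary}, and call the components of $F\cap G$ inside them \emph{clusters}. As long as possible, choose a connector of unused $\delta_1$-pieces in $W_1$ which is adjacent to two clusters from the same tree. Merge it with them into one cluster. This happens at most $n^{1-c}$ times, so in the end the unused part of $W_1$ contains a core $K_1$.

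Each ordinary tree $T_i$ now has at most one cluster adjacent to $K_1$. Call it $B_i$, and put $B_i:=\emptyset$ if there is none. By $(*)$, fewer than $\delta_1n$ vertices of ordinary trees lie outside the sets $B_i$. Hence at most $n^{1-c}+r\delta_1n\le\delta_2^7n$ pairs $B_i,B_{i'}$ are non-adjacent. Also, at most $2\delta_1k$ of the $B_i$ contain fewer than $t/2$ vertices of $T_i$, and we discard these.

As long as possible, choose a connector of unused $\delta_2$-pieces in $W_2$ which is adjacent to two non-adjacent sets $B_i,B_{i'}$, and add it to $B_i$. In the end the unused part of $W_2$ contains a core $K_2$. The sets $B_i$ adjacent to $K_2$ are now pairwise adjacent, so they form a complete minor. Each $B_i\cap V(T_i)$ is a union of $\delta_2$-pieces with at least $t/2$ vertices. So by $(*)$ at most $2\delta_2k$ of the $B_i$ are not adjacent to $K_2$.
\end{proof}

\subsection{Completing the proof}
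By Lemma~\ref{lem:moments} we can fix $0<c\le1/4$ so that $\ex Z^2\le\exp(O(n^{1-3c}))(\ex Z)^2$. Let $Z^*\le Z$ count the models which are robust in the sense of Lemma~\ref{lem:repair}. Lemma~\ref{lem:robust} shows that $\ex Z^*\ge\ex Z/2$, and so
\begin{equation}\label{eq:positive}
\prob(Z^*>0)\ge\frac{(\ex Z^*)^2}{\ex Z^2}\ge\exp(-O(n^{1-3c})).
\end{equation}

Now consider $G=G^*(N,r)$ for an arbitrary large $N$ with $rN$ even. Take the largest $k$ for which $t=(k-3)/(r-2)$ is an integer and $n:=kt\le N$. Then $N-n=O(\sqrt n)$ and $k=\sqrt{(r-2)N}-O(1)$. Let $X$ be the minimum of $|G_0\setminus G|$ over all configurations $G_0$ on the first $n$ vertices with $Z^*(G_0)>0$.

If we restrict $G$ to the first $n$ vertices and pair the $O(\sqrt n)$ uncovered points at random, then by symmetry we obtain $G^*(n,r)$. So $X=O(\sqrt n)$ with at least the probability in~\eqref{eq:positive}. When two pairs of $G$ exchange partners, $X$ changes by at most $2$. Thus~\eqref{eq:conc} first implies that $\ex X=O(n^{1-3c/2})$, and then that a.a.s.\ $X\le n^{1-c}$.

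Applying Lemma~\ref{lem:repair} to $G\cap G_0$, we see that a.a.s.\ $\ccl(G)\ge(1-O(n^{-c/60}))k$. This proves Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:large}}
\subsection{The upper bounds}
Let $k=\Theta(\sqrt n)$, and put $N:=\binom k2$ and $m:=(r-2)n/2+k$. A connected graph with a $K_k$ minor has a spanning forest with $k$ pairwise adjacent trees. Fix a forest $F$ with $k$ trees and condition on $F\subseteq G^*(n,r)$. Let $d_i$ be the number of uncovered points in the $i$th tree, so $\sum_id_i=2m$. Put $\mu_{ij}:=d_id_j/(2m)$ for $i<j$ and $\mu_{ii}:=d_i^2/(4m)$. These numbers sum to $m$.

The probability that there are exactly $X_{ij}$ further edges between the $i$th and the $j$th tree, for all $i\le j$, is either $0$ or
$$\frac{\prod_id_i!}{(2m-1)!!\prod_i2^{X_{ii}}\prod_{i\le j}X_{ij}!}\le e^{-m+O(k\ln n)}\prod_{i\le j}\frac{\mu_{ij}^{X_{ij}}}{X_{ij}!}.$$
Let $y>0$ and $\alpha:=1/(1-e^{-y})$. We sum over all $(X_{ij})$ with total $m$ and with $X_{ij}\ge1$ for $i<j$. This shows that the trees are pairwise adjacent with probability at most
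$$e^{-m+O(k\ln n)}\alpha^m\prod_{i<j}(e^{\mu_{ij}/\alpha}-1)\prod_ie^{\mu_{ii}/\alpha}.$$
By concavity, $\ln(e^x-1)\le\alpha x-\ln\alpha-y/(e^y-1)$ for all $x>0$. Together with $\alpha\ge1$ and~\eqref{eq:allforests}, this shows that the probability that $G^*(n,r)$ is connected and has a $K_k$ minor is at most
\begin{equation}\label{eq:upper}
\exp\Big(hn+(m-N)\ln\alpha-\frac{Ny}{e^y-1}+o(n)\Big).
\end{equation}

For (i), take $k:=\lceil0.9995\sqrt{(r-2)n}\rceil$ and $y:=1/1000$. Then $N\ge0.999m$, $\ln\alpha<7$ and $y/(e^y-1)\ge0.9995$. So the exponent in~\eqref{eq:upper} is at most $hn-0.991m+o(n)$. For $r=5$ we have $h<1.4832$, and for $r\ge6$ we have $h\le\ln r$. In both cases $hn\le0.989m$, which proves (i).

For the upper bound in (ii), take $k:=\lceil(1+\eps)\sqrt{rn/\ln r}\rceil$ and $y:=m/N\le(\ln r)/(1+\eps)$. Then $Ny/(e^y-1)=m(\alpha-1)\ge m\ln\alpha$, and $\ln\alpha\ge e^{-y}$. So the exponent in~\eqref{eq:upper} is at most
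$$n\ln r-\frac{n\,r^{\eps/(1+\eps)}}{2\ln r}+o(n),$$
which tends to $-\infty$ if $r$ is large enough.

\subsection{The lower bound}
Put $s:=r-2$. By Section~\ref{sec:models} we may work with $H(n)+G^*(n,s)$. Fix an integer $\ell$ which is large in terms of $\eps$, and put $n':=\lfloor n/(\ell+2)\rfloor$.

Let $J$ be a random multigraph on $\{0,1,\dots,n'\}$ with $sn/2$ edges, whose ends are chosen independently. Each end equals any given $i\ge1$ with probability $\ell/n$, and equals $0$ otherwise. Given its degrees $d_0,\dots,d_{n'}$, the multigraph $J$ is distributed as the projection of a uniformly random matching on $sn$ points, $d_i$ of which belong to $i$.

The simple graph underlying $J-0$ is uniformly distributed given its number of edges. Its average degree is a.a.s.\ $(1+o(1))s\ell^2/(\ell+2)$, and $\ell^2/(\ell+2)>\ell-2$. So it can be coupled to contain $G_{n',p}$ a.a.s., where $pn'=s(\ell-2)$.

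Moreover, a.a.s.\ $\sum_{i\ge1}\lceil d_i/s\rceil\le(\ell+1+o(1))n'\le n$. In this case choose disjoint subpaths of $H(n)$, the $i$th having $\lceil d_i/s\rceil$ vertices. Assign $d_i$ points of the $i$th subpath to $i$, and assign all other points to $0$. If we choose the degrees independently of $G^*(n,s)$, then the projection of $G^*(n,s)$ has the conditional distribution of $J$. Contracting the subpaths shows that, in a suitable coupling, $G_{n',p}$ is a.a.s.\ a minor of $H(n)+G^*(n,s)$.

If $r$ is sufficiently large in terms of $\ell$ and $\eps$, then by~\eqref{eq:gnp} this graph a.a.s.\ has a complete minor of order at least
$$\Big(1-\frac\eps2\Big)\sqrt{\frac{n's(\ell-2)}{\ln(s(\ell-2))}}\ge(1-\eps)\sqrt{\frac{rn}{\ln r}}.$$
This completes the proof of Theorem~\ref{thm:large}.

\end{document}
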